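# A Knaster–Tarski Theorem for Borel Objectives, and Complete Ranking Domains for All Modalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lattice-theoretic and coalgebraic proof methods for liveness need the property in question to be a fixed point, possibly a nested one. We remove this restriction. For every complete lattice, every monotone one-step operator and every Borel set of infinite traces, we prove that the best locally certified lower bound equals the best locally certified upper bound. Neither distributivity nor continuity is assumed. The common value is the only semantics that respects coalgebraic simulations and is correct on ordinary graphs. It follows that a notion of ranking function that is complete for plain nondeterminism yields a complete ranking domain for *every* monotone modality. As applications we prove that branching concurrent stochastic games with Borel objectives are determined, and we obtain sound and complete proof rules for them, including rules for long-run averages.

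## I. Introduction

### A. Backgrounds

*1) Ranking Functions and Fixed Points.* Consider a program that flips a fair coin until it shows heads. Its termination probability is the least fixed point of $\Phi(p)=\frac12+\frac p2$. We can bound it from below by numbers with $b(0)=0$ and $b(n+1)\le\Phi(b(n))$, where the index $n$ acts as a rank. We can bound it from above by any $p$ with $\Phi(p)\le p$. By the theorems of Knaster–Tarski and Cousot–Cousot [2], [3], the two methods meet in every complete lattice, once ordinal ranks are allowed.

Urabe, Hara and Hasuo [1] built a categorical theory of ranking functions on this foundation. They model a system by a coalgebra, a modality by an algebra, and liveness by a least fixed point. Their main theorem is that *ranking arrows* into a *ranking domain* are sound. Among their directions for future work are new proof methods, stochastic games, nested fixed points, and the relationship with Kolmogorov's extension theorem.

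*2) Properties beyond Fixed Points.* Now flip the coin forever, and ask whether the frequency of heads tends to $\frac12$. This property is $\Pi^0_3$-complete [4]. No deterministic parity automaton recognizes it, even with infinitely many states, so the usual translation to nested fixed points is unavailable.

For a Markov chain, measure theory gives the question a meaning. For a general modality we need both a meaning and a proof method. Lattice-theoretic progress measures [5] and fixpoint games [6], [7] cover nested fixed points. Recent complete supermartingale rules [8] cover $\omega$-regular properties of stochastic systems. Our aim is to cover all Borel properties and all monotone modalities at once.

### B. Contributions

Let $C$ be a set of observable colors, $W\subseteq C^\omega$ a Borel set, $L$ a complete lattice, and $\Phi\colon L^C\to L$ a monotone map.

*1) A Duality Theorem.* A *lower certificate* labels a $C$-colored graph by elements of $L$, so that each label is justified by $\Phi$ from the joins of its successors' labels. An *upper certificate* is the order dual. Our main result (Thm. III.4) is

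$$\bigvee\{\text{lower labels whose traces all lie in }W\}\;=\;\bigwedge\{\text{upper labels whose traces all avoid }W\}.$$

We write $[\![W]\!]_\Phi$ for this element. Least, greatest and nested fixed points are special cases. The proof uses Martin's determinacy theorem, and necessarily so: the equality for all $\Phi$ is equivalent to the determinacy of $W$.

*2) A Unique Extension Theorem.* On a graph, $W$ has two evident readings: "on all paths" and "on some path". They extend in exactly one way to all monotone modalities, provided simulations are respected (Thm. III.8). In particular, these requirements force the probability of every Borel property of a countable Markov chain.

*3) Transfer of Completeness.* Every graph of ranks induces a ranking domain for every modality. If it is complete for demonic nondeterminism, then it is complete for all modalities, under matching size bounds (Thm. III.10).

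*4) Concrete Examples.* We prove that branching concurrent stochastic games with Borel objectives are determined (Thm. IV.2). This extends both the non-branching case [9], [10] and the turn-based parity case [11], [12]. We then derive complete proof rules for these games, for Büchi and long-run average objectives.

To the best of our knowledge these results are new. Rem. III.5 and Rem. IV.3 compare them with the closest earlier work.

### C. Organization of this Paper

§II fixes notation. §III develops the general theory, and §IV applies it to stochastic games. §V concludes. Two auxiliary proofs are in the appendix.

## II. Preliminaries

We work in ZFC.

### A. Graphs and Objectives

Fix a nonempty set $C$ of *colors*, and give $C^\omega$ the product of the discrete topologies. An *objective* is a set $W\subseteq C^\omega$. We write $\overline W$ for its complement and $a^{-1}W=\{w\mid aw\in W\}$.

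**Definition II.1** (graph). A *graph* is a set $G$ with an edge relation $\xrightarrow{a}$ for each $a\in C$. It may have dead ends and any cardinality. For $g\in G$, the set $\mathrm{Tr}(g)\subseteq C^\omega$ consists of the color words of the infinite paths from $g$. The graph is *finitely branching* if each node has finitely many outgoing edges.

### B. Two-Player Games

**Definition II.2** (determined objective). An *arena* has a set of positions. Each position offers a set of *moves* to the player max, and each move offers a set of *replies* to the player min. A reply determines a color and the next position.

A player who cannot choose loses. An infinite play is won by max iff its color word is in $W$. We call $W$ *determined* if, from every position of every arena, one of the players has a winning strategy.

**Theorem II.3** (Martin [13]; see [14, §20]). *Every Borel objective is determined.* ∎

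Martin's theorem states the determinacy of perfect-information games with Borel winning sets, on pruned trees over arbitrary sets. The form above follows by padding finite plays, because the color word depends continuously on an infinite play.

### C. Coalgebras, Modalities and Simulations

**Definition II.4** (operator). An *operator* is a monotone map $\Phi\colon L^C\to L$, where $L$ is a complete lattice. Its *dual* is the same map with the order of $L$ reversed.

**Example II.5** (coalgebras). As in [1], take a functor $F\colon\mathbf{Sets}\to\mathbf{Sets}$, a complete lattice $\Omega$, and a modality $\sigma\colon F\Omega\to\Omega$. We assume that $u\le v$ implies $\sigma\circ Fu\le\sigma\circ Fv$ for all $u,v\colon Y\to\Omega$.

Let $c\colon X\to F(C\times X)$ be a coalgebra and $L=\Omega^X$. A tuple $z\in L^C$ is a function $C\times X\to\Omega$, so we obtain the operator
$$\Phi_{c,\sigma}(z)=\sigma\circ Fz\circ c .$$

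**Example II.6** (graphs). A graph $G$ has two operators on its powerset $\mathcal PG$:
$$\Box_G(z)=\{g\mid g'\in z_a\text{ for every edge }g\xrightarrow{a}g'\},$$
$$\Diamond_G(z)=\{g\mid g'\in z_a\text{ for some edge }g\xrightarrow{a}g'\}.$$

The next notion abstracts the conditions that [1] imposes on the map from a ranking domain to the truth values.

**Definition II.7** (simulation). A *simulation* from $\Phi\colon L^C\to L$ to $\Phi'\colon L'^C\to L'$ is a map $q\colon L\to L'$ that preserves all joins and satisfies $q(\Phi(z))\le\Phi'(q\circ z)$ for all $z$.

## III. Categorical Ranking Functions for Borel Objectives

### A. Lower and Upper Certificates

For a graph $G$, a map $b\colon G\to L$ and a node $g$, define two tuples in $L^C$:
$$b^\vee(g)_a=\bigvee\{b(g')\mid g\xrightarrow{a}g'\},\qquad b^\wedge(g)_a=\bigwedge\{b(g')\mid g\xrightarrow{a}g'\}.$$

**Definition III.1** (certificates). Let $\Phi$ be an operator, and let $G,H$ be graphs.

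- A *lower certificate* is a map $b\colon G\to L$ with $b(g)\le\Phi(b^\vee(g))$ for all $g$.
- An *upper certificate* is a map $d\colon H\to L$ with $\Phi(d^\wedge(h))\le d(h)$ for all $h$.

Letting graphs, certificates and nodes vary, we put
$$\mathrm{low}_\Phi(W)=\bigvee\{b(g)\mid \mathrm{Tr}(g)\subseteq W\},\qquad \mathrm{upp}_\Phi(W)=\bigwedge\{d(h)\mid \mathrm{Tr}(h)\subseteq\overline W\}.$$

The certificate conditions are local and do not mention $W$. The trace conditions do not mention $\Phi$. Passing to the dual operator and to $\overline W$ exchanges the lower and upper notions.

**Example III.2.** Take one color and $W=\emptyset$. The transfinite approximants $b(\alpha)=\Phi(\bigvee_{\beta<\alpha}b(\beta))$ form a lower certificate on an ordinal, with edges $\alpha\to\beta$ for $\beta<\alpha$. An upper certificate on a single loop is a prefixed point. These are the two classical descriptions of $\mu\Phi$.

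**Proposition III.3** (soundness). *For every objective $W$ we have $\mathrm{low}_\Phi(W)\le\mathrm{upp}_\Phi(W)$.*

*Proof.* Let $b$ be a lower and $d$ an upper certificate, and suppose $b(g)\not\le d(h)$. Then $\Phi(b^\vee(g))\not\le\Phi(d^\wedge(h))$. By monotonicity, $b^\vee(g)_a\not\le d^\wedge(h)_a$ for some color $a$. Hence there are edges $g\xrightarrow{a}g'$ and $h\xrightarrow{a}h'$ with $b(g')\not\le d(h')$.

Repeating this step produces a word in $\mathrm{Tr}(g)\cap\mathrm{Tr}(h)$. That is impossible if $\mathrm{Tr}(g)\subseteq W$ and $\mathrm{Tr}(h)\subseteq\overline W$. ∎

### B. The Duality Theorem

**Theorem III.4** (duality). *The following are equivalent for an objective $W$.*

1. *$W$ is determined.*
2. *$\mathrm{low}_\Phi(W)=\mathrm{upp}_\Phi(W)$ for every operator $\Phi$.*

*In particular, the equality holds for every Borel $W$.*

*Proof.* (1 ⇒ 2). We define an arena whose positions are the elements of $L$.

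- A move at $x$ is a set $Z\subseteq L^C$ with $x\le\bigvee_{z\in Z}\Phi(z)$.
- A reply to $Z$ is a pair $(z,a)\in Z\times C$. Its color is $a$, and the next position is $z_a$.

We play from $v=\mathrm{upp}_\Phi(W)$. A *history* is a finite play from $v$ that consists of whole rounds. We write $x(h)$ for the last position of a history $h$, and $h_0$ for the empty history.

*Step 1: min has no winning strategy.* Suppose that $\rho$ is one. Let $H$ be the graph of histories that follow $\rho$, with $h\xrightarrow{a}h'$ when $h'$ extends $h$ by one round of color $a$. Infinite paths from $h_0$ are plays that follow $\rho$, so $\mathrm{Tr}(h_0)\subseteq\overline W$.

For $h\in H$, let $N(h)$ be the set of tuples that $\rho$ *never selects* at $h$. That is, $z\in N(h)$ iff there is no legal move at $h$ that $\rho$ answers by a pair of the form $(z,a)$. Put
$$d(h)=\bigvee_{z\in N(h)}\Phi(z).$$
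We first claim that
$$x(h)\not\le d(h)\quad\text{for every }h\in H.\tag{1}$$
Otherwise $N(h)$ is itself a legal move at $h$. Since $\rho$ is winning, it has a reply $(z,a)$ to this move, and $z\in N(h)$. This contradicts the definition of $N(h)$.

Next we claim that the tuple $z=d^\wedge(h)$ belongs to $N(h)$. Otherwise $\rho$ answers some legal move by $(z,a)$, for some color $a$. This gives an edge $h\xrightarrow{a}h'$ with
$$x(h')=z_a=d^\wedge(h)_a\le d(h'),$$
contrary to (1).

Therefore $\Phi(d^\wedge(h))\le d(h)$ for all $h$, and $d$ is an upper certificate. The definition of $v$ now gives $x(h_0)=v\le d(h_0)$, again contrary to (1).

*Step 2: a lower certificate.* By Step 1 and determinacy, max has a winning strategy. For a history $h$ that follows it, let $Z_h$ be the prescribed move. Let $G$ consist of the pairs $(h,z)$ with $z\in Z_h$, and put $b(h,z)=\Phi(z)$.

For a node $(h,z)$ and a color $a$, let $h'$ be $h$ extended by the move $Z_h$ and the reply $(z,a)$. Draw an $a$-edge from $(h,z)$ to every node $(h',z')$. Since $Z_{h'}$ is legal at the position $z_a$,
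$$z_a\le\bigvee_{z'\in Z_{h'}}\Phi(z')=b^\vee(h,z)_a .$$
Thus $b(h,z)=\Phi(z)\le\Phi(b^\vee(h,z))$, and $b$ is a lower certificate.

An infinite path from a node $(h_0,z)$ is a play won by max, so $\mathrm{Tr}(h_0,z)\subseteq W$. Legality of the first move gives
$$v\le\bigvee_{z\in Z_{h_0}}b(h_0,z)\le\mathrm{low}_\Phi(W).$$
Prop. III.3 supplies the opposite inequality.

(2 ⇒ 1). Take an arena with position set $X$, and let $L=\mathcal PX$. Let $\Phi(z)$ be the set of positions that have a move such that each reply, with color $a$ and next position $x'$, satisfies $x'\in z_a$.

Suppose $x\in b(g)$, where $b$ is a lower certificate and $\mathrm{Tr}(g)\subseteq W$. Then max has a move at $x$ after which each reply satisfies $x'\in b(g')$ for some edge $g\xrightarrow{a}g'$. Continuing in this way he follows a path from $g$, and wins.

Suppose $x\notin d(h)$, where $d$ is an upper certificate and $\mathrm{Tr}(h)\subseteq\overline W$. Then each move at $x$ has a reply with $x'\notin d(h')$ for some edge $h\xrightarrow{a}h'$. So min wins in the same way.

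If $\mathrm{low}_\Phi(W)=\mathrm{upp}_\Phi(W)$, every position falls under one of these two cases. ∎

From now on $W$ is Borel, and $[\![W]\!]_\Phi$ denotes the common value.

**Remark III.5.** Games in which one player claims a value and the other challenges its justification are well known. They appear as fixpoint games [6], [7], and in Martin's proof of Blackwell determinacy [9]. Our arena is modeled on them. The former are analyzed through the fixed-point structure of the parity condition, and the latter through real-valued payoffs. For powerset lattices, Thm. III.4 is essentially the duality for infinite strings of monotone quantifiers (cf. [15]).

The new point is Step 1. In a powerset, a refuted state gives an upper bound by taking its complement. A general lattice has no such operation, and the join over the never-selected tuples replaces it. This lets the theorem apply to non-distributive lattices, such as those of convex sets, subspaces or equivalence relations.

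**Corollary III.6.** *We have $[\![W]\!]_\Phi=\Phi\big(([\![a^{-1}W]\!]_\Phi)_{a\in C}\big)$. Moreover, the join and the meet in Def. III.1 are attained.*

*Proof.* Let $y$ be the right-hand side. If $\mathrm{Tr}(g)\subseteq W$, then the traces of each $a$-successor of $g$ lie in $a^{-1}W$. Hence $b(g)\le\Phi(b^\vee(g))\le y$ for every lower certificate $b$. This gives $\mathrm{low}_\Phi(W)\le y$, and dually $y\le\mathrm{upp}_\Phi(W)$.

For attainment, choose a witnessing certificate and node for each color $a$ and each element of the join that defines $\mathrm{low}_\Phi(a^{-1}W)$. Take their disjoint union. Add a root labeled $y$, with an $a$-edge to each node chosen for $a$. The result is a lower certificate, and all traces of the root lie in $W$. The upper case is dual. ∎

Where the automata-theoretic approach applies, it computes the same element. The proof is in Appendix A.

**Proposition III.7** (nested fixed points). *Let a deterministic automaton have a possibly infinite state set $Q$, initial state $s_0$, transitions $\delta\colon Q\times C\to Q$ and priorities $p\colon Q\times C\to\{0,\dots,k\}$. Let $W$ consist of the words whose largest infinitely recurring priority is even. For $y_0,\dots,y_k\in L^Q$ put*
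$$\Psi(y_0,\dots,y_k)(s)=\Phi\big(a\mapsto y_{p(s,a)}(\delta(s,a))\big).$$
*Then $[\![W]\!]_\Phi=(\eta_ky_k\cdots\eta_0y_0.\,\Psi)(s_0)$, where $\eta_i$ is $\nu$ for even $i$ and $\mu$ for odd $i$.*

### C. Uniqueness of the Semantics

The value $[\![W]\!]_\Phi$ can be characterized without mentioning certificates.

**Theorem III.8** (unique extension). *There is exactly one way to assign an element $V(\Phi)\in L$ to each operator $\Phi\colon L^C\to L$ so that:*

1. *for every graph $G$, $V(\Box_G)=\{g\mid\mathrm{Tr}(g)\subseteq W\}$ and $V(\Diamond_G)=\{g\mid\mathrm{Tr}(g)\cap W\ne\emptyset\}$; and*
2. *for every simulation $q$ from $\Phi$ to $\Phi'$, $q(V(\Phi))\le V(\Phi')$.*

*It is $V(\Phi)=[\![W]\!]_\Phi$.*

*Proof.* We first check the conditions for $[\![W]\!]$. If $b$ is a lower certificate for $\Phi$, then $q\circ b$ is one for $\Phi'$. Since $q$ preserves joins, Cond. 2 follows.

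The map $g\mapsto\{g\}$ is a lower certificate for $\Box_G$. So $\mathrm{Tr}(g)\subseteq W$ implies $g\in[\![W]\!]_{\Box_G}$. Conversely, let $g_0\xrightarrow{a_0}g_1\xrightarrow{a_1}\cdots$ have its word outside $W$. On the graph with edges $n\xrightarrow{a_n}n+1$, the map $n\mapsto G\setminus\{g_n\}$ is an upper certificate. Hence $g_0\notin[\![W]\!]_{\Box_G}$. Complementation identifies the dual of $\Diamond_G$ with $\Box_G$, which gives the other half of Cond. 1.

Now let $V$ satisfy both conditions. A lower certificate $b$ on $G$ induces the join-preserving map
$$q_b\colon\mathcal PG\to L,\qquad q_b(S)=\bigvee_{g\in S}b(g).\tag{2}$$
If $g\in\Box_G(z)$, then $b^\vee(g)\le q_b\circ z$ and so $b(g)\le\Phi(q_b\circ z)$. Thus $q_b$ is a simulation from $\Box_G$ to $\Phi$. When $\mathrm{Tr}(g)\subseteq W$ we obtain $b(g)\le q_b(V(\Box_G))\le V(\Phi)$.

An upper certificate $d$ on $H$ induces the join-preserving map
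$$p_d\colon L\to\mathcal PH,\qquad p_d(x)=\{h\mid x\not\le d(h)\}.$$
If $\Phi(z)\not\le d(h)$, then $z\not\le d^\wedge(h)$, so some edge $h\xrightarrow{a}h'$ has $h'\in p_d(z_a)$. Thus $p_d$ is a simulation from $\Phi$ to $\Diamond_H$. When $\mathrm{Tr}(h)\subseteq\overline W$, the node $h$ lies outside $V(\Diamond_H)\supseteq p_d(V(\Phi))$. This says $V(\Phi)\le d(h)$.

Hence $\mathrm{low}_\Phi(W)\le V(\Phi)\le\mathrm{upp}_\Phi(W)$, and Thm. III.4 applies. ∎

### D. Ranking Domains and Their Completeness

A proof rule fixes its graph $U$ of ranks in advance. In the setting of Example II.5 this gives data of the same shape as in [1].

**Definition III.9** (ranking domain of a graph). Let $R=\Omega^U$. For $u\in U$, define $e_u\colon C\times R\to\Omega$ by $e_u(a,f)=\bigvee\{f(u')\mid u\xrightarrow{a}u'\}$. Define
$$r\colon F(C\times R)\to R,\qquad r(t)(u)=\sigma(Fe_u(t)),$$
$$q\colon R\to\Omega,\qquad q(f)=\bigvee\{f(u)\mid\mathrm{Tr}(u)\subseteq W\}.$$
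A *ranking arrow* for $c\colon X\to F(C\times X)$ is a map $b\colon X\to R$ with $b\le r\circ F(C\times b)\circ c$.

After swapping its two arguments, a ranking arrow is exactly a lower certificate for $\Phi_{c,\sigma}$ on $U$. Ranking arrows are therefore sound: $q\circ b\le[\![W]\!]_{\Phi_{c,\sigma}}$. If $U$ has no infinite path, then $r$ is corecursive, by well-founded recursion on $u$. In general, the condition $\mathrm{Tr}(u)\subseteq W$ takes over the role that corecursiveness has in [1].

We call $U$ *complete for* an operator $\Phi$ if some lower certificate $b$ on $U$ satisfies
$$[\![W]\!]_\Phi=\bigvee\{b(u)\mid\mathrm{Tr}(u)\subseteq W\}.$$

For $\Box_G$ this follows from completeness in the classical sense. A *ranking function* at $g$ is an edge-preserving map $\varphi$, from the nodes reachable from $g$ to $U$, such that $\mathrm{Tr}(\varphi(g))\subseteq W$. It gives the lower certificate $u\mapsto\varphi^{-1}(u)$. Pointwise joins of lower certificates are lower certificates. So $U$ is complete for $\Box_G$ whenever every node $g$ with $\mathrm{Tr}(g)\subseteq W$ has a ranking function. Such graphs $U$ are studied under the name of *universal graphs* [16].

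Recall that $x\ll y$ means that every directed set with join above $y$ has a member above $x$. The lattice $L$ is *continuous* if $y=\bigvee\{x\mid x\ll y\}$ for all $y$. Examples are $\mathcal PX$ and $[0,1]^X$. We consider two classes of operators.

- $\Phi$ is *continuous* if $L$ is continuous and $\Phi$ preserves directed joins.
- For an infinite cardinal $\kappa\ge|C|$, $\Phi$ is *$\kappa$-small* if every subset of $L$ has a subset of size at most $\kappa$ with the same join.

Every operator is $\kappa$-small for some $\kappa$. If $X$ and $C$ are countable, every operator on $[0,1]^X$ is $\aleph_0$-small.

**Theorem III.10** (transfer of completeness).

1. *$U$ is complete for all $\kappa$-small operators iff it is complete for $\Box_G$ whenever $|G|\le\kappa$.*
2. *$U$ is complete for all continuous operators iff it is complete for $\Box_G$ whenever $G$ is finitely branching.*

*Proof.* The operators $\Box_G$ in question are $\kappa$-small and continuous, respectively. This proves "only if".

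For "if", take a lower certificate $b$ with a root $g_0$ such that $\mathrm{Tr}(g_0)\subseteq W$ and $b(g_0)=[\![W]\!]_\Phi$ (Cor. III.6). We first shrink its graph.

In case 1, keep for each node and color at most $\kappa$ successors, with the same join of labels. The part reachable from $g_0$ then has size at most $\kappa$.

In case 2, take as nodes the pairs $(g,x)$ with $x\ll b(g)$, and label $(g,x)$ by $x$. Consider finite sets $E$ of triples $(a,g',x')$ with $g\xrightarrow{a}g'$ and $x'\ll b(g')$. Put $z^E_a=\bigvee\{x'\mid(a,g',x')\in E\}$. These tuples form a directed set with join $b^\vee(g)$. Hence
$$x\ll b(g)\le\bigvee_E\Phi(z^E),$$
so $x\le\Phi(z^E)$ for some $E$. Use that $E$ as the set of edges leaving $(g,x)$. This gives a finitely branching lower certificate with $\mathrm{Tr}(g,x)\subseteq\mathrm{Tr}(g)$. The labels of the nodes $(g_0,x)$ have join $[\![W]\!]_\Phi$.

In both cases we now have a graph $G$ of the required kind and a lower certificate $b'$ on it. By Thm. III.8, the simulation (2) satisfies $q_{b'}([\![W]\!]_{\Box_G})=[\![W]\!]_\Phi$. Let $\beta\colon U\to\mathcal PG$ witness completeness for $\Box_G$. Then $q_{b'}\circ\beta$ is a lower certificate for $\Phi$ on $U$, and
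$$\bigvee_{\mathrm{Tr}(u)\subseteq W}q_{b'}(\beta(u))=q_{b'}([\![W]\!]_{\Box_G})=[\![W]\!]_\Phi .\qquad∎$$

The trace sets of a finitely branching graph are compact. The construction in case 2 therefore also proves an analogue of the inner regularity of measures.

**Corollary III.11.** *If $\Phi$ is continuous, then $[\![W]\!]_\Phi=\bigvee\{[\![K]\!]_\Phi\mid K\subseteq W\text{ is compact}\}$.* ∎

## IV. Categorical Ranking Arrows for Branching Stochastic Games

In this section $C$ is countable.

### A. Branching Stochastic Games as Coalgebras

A *term* over a set $Y$ is a finite formula built from $\wedge$, $\vee$, true, false and atoms in $Y$.

**Definition IV.1** (branching concurrent stochastic game). A game has a countable set $X$ of states. Each state $x$ has nonempty countable action sets $I_x$ for max and $J_x$ for min, at least one of which is finite. For $(i,j)\in I_x\times J_x$ there is a probability distribution $\tau(x,i,j)$ on terms over $C\times X$.

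A play starts with one process in a given state. In each round, the players simultaneously choose actions for all current processes. Each process is then replaced by a term, drawn independently according to $\tau$. Every occurrence of an atom $(a,x')$ becomes a new process in state $x'$, entered with color $a$.

The play builds a finitely branching $\wedge/\vee$-tree. On this tree there is an *inner game*, in which max resolves $\vee$ and min resolves $\wedge$. A branch is good for max if it ends in true, or if it is infinite with color word in $W$. Otherwise it is good for min. A player *wins the play* if that player has a winning strategy in the inner game.

Strategies are randomized. They may depend on the whole past, and may correlate the actions of different processes. A strategy is *local* if it draws the action of each process independently, looking only at that process's ancestry.

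Such a game is a coalgebra $X\to F(C\times X)$, where $FY$ is the set of matrices of distributions on terms over $Y$. For a term $t$ and $z\colon C\times X\to[0,1]$, let $t[z]$ be the probability that $t$ is true when its atom occurrences are true independently, with probabilities given by $z$. The operator of the game on $[0,1]^X$ is
$$\Phi(z)(x)=\operatorname{val}_{i,j}\ \sum_t\tau(x,i,j)(t)\cdot t[z].$$
Here $\operatorname{val}$ is the value of a bounded matrix game in mixed strategies. It exists because one action set is finite [17].

### B. Determinacy

The set of plays won by max need not be Borel. For example, "every branch contains a given color finitely often" is a complete coanalytic property of trees. The following statement needs no measurability assumption on that set.

**Theorem IV.2.** *Let $W$ be Borel, $x\in X$ and $\varepsilon>0$, and put $v=[\![W]\!]_\Phi(x)$. Then max has a local strategy from $x$ with which, against every strategy of min, he wins on a measurable event of probability at least $v-\varepsilon$. The same holds for min with $1-v-\varepsilon$.*

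*Proof.* By Cor. III.6 there is a lower certificate $b$ with a node $g_0$ such that $\mathrm{Tr}(g_0)\subseteq W$ and $b(g_0)(x)=v$.

*The strategy.* Max gives each process a node and an error budget, unless he has *abandoned* it. The first process gets $g_0$ and $\varepsilon/2$. Consider a process in state $y$ with node $g$ and budget $e$. Its *weight* is $b(g)(y)$.

Put $z=b^\vee(g)$. Since $b(g)(y)\le\Phi(z)(y)$, max has a mixed action under which the expectation of $t[z]$ is at least $b(g)(y)-e/2$, whatever min does. He plays it.

Suppose that the term drawn has $k$ atom occurrences. Each of them, say $(a,y')$, receives the budget $e/2k$ and a node $g'$ with
$$g\xrightarrow{a}g'\quad\text{and}\quad b(g')(y')\ge z(a,y')-e/2k .$$
If $g$ has no $a$-successor, then $z(a,y')=0$. In that case max abandons the new process and its descendants, and plays arbitrarily there.

This strategy is local. The budgets of the current processes after $n$ rounds sum to at most $\varepsilon2^{-n-1}$.

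*The estimate.* Let $T_n$ be the finite formula built after $n$ rounds, with abandoned processes replaced by false. Its variables are the remaining current processes, each occurring once. Let $M_n$ be the probability that $T_n$ is true when these variables are true independently, with their weights as probabilities. As a function of any one weight, this probability is nondecreasing, affine and 1-Lipschitz.

Condition on the past and on all of min's actions in the next round. The terms drawn for different processes are then independent. Suppose first that each new process were given the ideal weight $z(a,y')$. The probability of $T_{n+1}$ would then be that of $T_n$, evaluated at the independent numbers $t[z]$. Since that function is affine in each variable, we may replace these numbers by their expectations. The conditional expectation is thus at least $M_n$ minus half the sum of the current budgets.

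Passing from the ideal weights to the actual ones loses at most the other half. Therefore
$$\mathbb E[M_{n+1}]\ge\mathbb E[M_n]-\varepsilon2^{-n-1}.$$
Since $M_0=v$, we have $\mathbb E[M_n]\ge v-\varepsilon$ for all $n$.

*The winning event.* Let $A_n$ be the event that $T_n$ is true when all its variables are true. Then $A_{n+1}\subseteq A_n$, and $M_n$ is at most the indicator of $A_n$. So $A=\bigcap_nA_n$ has probability at least $v-\varepsilon$.

Fix a play in $A$. Under the all-true assignments, the truth value of a given vertex of the tree can only decrease with $n$. Call the vertex *safe* if it stays true forever. The root is safe. All children of a safe $\wedge$-vertex are safe, and so is the term of a safe process. A safe $\vee$-vertex has a safe child, because it has finitely many children.

Hence max can stay in safe vertices in the inner game. He then never meets false or an abandoned process. Along an infinite branch, the nodes given to the processes form a path from $g_0$ with the same color word. That word is in $W$, so max wins the play.

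*The other player.* Exchange the players, $\wedge$ with $\vee$, and true with false. The resulting game has the operator $z\mapsto1-\Phi(1-z)$. By Cor. III.6 there is an upper certificate $d$ with $d(h_0)(x)=v$ and $\mathrm{Tr}(h_0)\subseteq\overline W$. Then $1-d$ is a lower certificate for the exchanged game, and the argument above applies. ∎

**Remark IV.3.** If every term is a single atom, we recover the theorem of Martin and Maitra–Sudderth [9], [10] for Borel winning sets. For a Markov chain it says that $[\![W]\!]_\Phi$ is the probability of $W$.

With turn-based choices and parity objectives, these are Mio's games for the probabilistic $\mu$-calculus with independent product. He proved their determinacy using Martin's Axiom at $\aleph_1$ [11], an assumption removed in [12]. Thm. IV.2 and Prop. III.7 recover that result. Concurrent branching games with reachability objectives are studied in [18].

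Thm. IV.2 does not follow by applying [9], [10] to the game on populations, because the winning set of that game need not be Borel.

### C. Complete Proof Rules

For a graph $U$, a ranking arrow of a game is a function $b\colon X\times U\to[0,1]$ such that
$$b(x,u)\le\Phi(z_u)(x),\qquad\text{where}\quad z_u(a,x')=\sup\{b(x',u')\mid u\xrightarrow{a}u'\}.\tag{3}$$
The empty supremum is $0$. In all the examples below, every infinite path of $U$ has its word in $W$. Thus $\sup_ub(x,u)$ is a lower bound for the value at $x$. Completeness means that a single $b$ gives the exact value at every state.

**Example IV.4** (termination and Büchi objectives). Suppose that min's action sets are finite. Then $\Phi$ is continuous.

For $W=\emptyset$, take $U=\mathbb N$ with edges $n\to m$ of every color for $m<n$. For a Büchi objective, add edges of every accepting color between all pairs of nodes. By König's lemma, the maximal length of a path without accepting colors is a ranking function on finitely branching graphs that satisfy $W$. By Thm. III.10, rule (3) is complete in both cases.

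For a Markov chain and $W=\emptyset$, we may take $b(x,n)$ nondecreasing in $n$ and read it as a cumulative distribution function. This gives the distribution-valued ranking functions of [1].

For further rules, let $W$ be unaffected by changing finite prefixes. Call $U$ *universal* for $W$ if all its infinite paths have their words in $W$, and every countable graph with that property has an edge-preserving map to $U$. By Thm. III.10, rule (3) is then complete for all games of Def. IV.1.

Now let the colors be real rewards, not necessarily bounded, and put
$$W_{>\theta}=\Big\{w\ \Big|\ \liminf_n\tfrac1n\textstyle\sum_{k<n}w_k>\theta\Big\}.$$
Let $U_\theta$ consist of the triples $(\alpha,m,t)$, where $\alpha$ is a countable ordinal, $m$ a positive integer, and $t\ge0$ a real credit. There is an edge $(\alpha,m,t)\xrightarrow{a}(\alpha',m',t')$ iff
$$\alpha'<\alpha,\qquad\text{or}\qquad\alpha'=\alpha,\quad m'=m,\quad t'\le t+a-\theta-\tfrac1m .$$

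The next lemma is in substance due to Ohlmann and Skrzypczak [19]. Appendix B gives a proof.

**Lemma IV.5.** *$U_\theta$ is universal for $W_{>\theta}$.*

Universal graphs combine under conjunction. If $U_k$ is universal for $W_k$, then $\prod_kU_k$, with componentwise edges, is universal for $\bigcap_kW_k$. Indeed, paths project to each factor, and maps into the factors can be tupled.

**Corollary IV.6** (long-run averages). *For branching concurrent stochastic games, rule (3) is sound and complete:*

1. *for "the lower long-run average exceeds $\theta$", with ranks in $U_\theta$;*
2. *for "the lower long-run average is at least $\theta$", with ranks in $\prod_{k\ge1}U_{\theta-1/k}$; and*
3. *for "the average converges to $\theta$", with ranks in the product of the graph in item 2 and its counterpart for negated rewards and threshold $-\theta$.* ∎

No integrability or bounded-difference condition is needed. Item 3 covers the frequency property from §I-A.

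**Example IV.7.** A one-state Markov chain emits $+1$ with probability $\frac34$ and $-1$ with probability $\frac14$. On $U_0$, give the rank $(0,4,t)$ the value $1-e^{-0.4t}$, and give all other ranks the value $0$. Condition (3) follows from $\frac34e^{-0.3}+\frac14e^{0.5}<1$. The supremum of the values is $1$, so the long-run average is almost surely positive.

## V. Conclusions and Future Work

The agreement between approximation from below and from above, familiar for least fixed points, holds for every Borel objective in every complete lattice. It gives each monotone modality a canonical semantics. It also reduces completeness of a ranking domain to completeness of ordinary ranking functions on graphs.

The results have limits. Completeness is semantic, and we give no method for synthesizing certificates. Our objectives are sets of traces, and real-valued payoffs are not treated. For stochastic games the rules certify the value, which need not be attained by any strategy. Finally, Thm. IV.2 concerns discrete distributions. A version for continuous distributions would need measurable certificates.

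## Appendix

### A. Proof of Prop. III.7

We first prove a form of the completeness of progress measures [5].

*Claim.* Let $P$ be a finite set of priorities and $M$ a complete lattice. Let $\Psi\colon M^P\to M$ be monotone, and let $N$ be its nested fixed point, with the largest priority outermost. Then $\Psi$ has a lower certificate $b$ on a $P$-colored graph, all of whose infinite paths satisfy the parity condition, such that $\bigvee_gb(g)=N$.

We use induction on $|P|$. For $P=\emptyset$, one node labeled $N$ suffices. Otherwise let $k=\max P$. Let $f(y)$ be the nested fixed point of the remaining variables when the variable of priority $k$ is fixed to $y$. The map $f$ is monotone. Let $(G_y,b_y)$ be the certificate for $f(y)$ given by the induction hypothesis.

If $k$ is even, then $N=f(N)$. Take $(G_N,b_N)$ and add a $k$-edge between every ordered pair of nodes. Then $b^\vee(g)_k=N$, so we have a lower certificate for $\Psi$. An infinite path either uses $k$ infinitely often or eventually uses only old edges. It satisfies the parity condition in both cases.

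If $k$ is odd, put $y_\alpha=f(y_{<\alpha})$, where $y_{<\alpha}=\bigvee_{\beta<\alpha}y_\beta$. By [3], $N=y_{<\lambda}$ for some ordinal $\lambda$. Take the disjoint union of the certificates on $G_{y_{<\alpha}}$ for $\alpha<\lambda$. Add $k$-edges from every node of layer $\alpha$ to every node of each earlier layer. In layer $\alpha$ we have $b^\vee(g)_k=y_{<\alpha}$, as required. A path uses finitely many $k$-edges and then stays in one layer. This proves the claim.

Apply the claim with $M=L^Q$, obtaining $b$ on a graph $G$. Make $G\times Q$ a $C$-colored graph by
$$(g,s)\xrightarrow{a}(g',\delta(s,a))\quad\text{whenever}\quad g\xrightarrow{p(s,a)}g'.$$
Put $b'(g,s)=b(g)(s)$. Then $b'^\vee(g,s)_a=b^\vee(g)_{p(s,a)}(\delta(s,a))$, so $b'$ is a lower certificate for $\Phi$. Moreover $\mathrm{Tr}(g,s_0)\subseteq W$ for every $g$. Hence $N(s_0)\le\mathrm{low}_\Phi(W)$.

Now reverse the order of $L$ and add one to every priority. This leaves $N$ unchanged and complements $W$. The same argument gives $\mathrm{upp}_\Phi(W)\le N(s_0)$, and Prop. III.3 finishes the proof. ∎

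### B. Proof of Lem. IV.5

By shifting the rewards we may assume $\theta=0$.

On an infinite path of $U_0$, the components $\alpha$ and $m$ are eventually constant. From then on, the partial sums of $a-\frac1m$ are bounded below, because credits are nonnegative. The lower long-run average is therefore at least $\frac1m>0$.

Conversely, let $G$ be a countable graph whose infinite paths all have their words in $W_{>0}$. The *$m$-sum* of a finite path is the sum of $a-\frac1m$ over its colors $a$.

Every nonempty induced subgraph $G'$ has a node $g$ and an integer $m$ such that the $m$-sums of the paths from $g$ in $G'$ are bounded below. Suppose not. Then for $m=1,2,\dots$ in turn, we could properly extend a path in $G'$ until its total $m$-sum is negative. The resulting infinite path would have lower long-run average at most $0$, a contradiction.

Given such $g$ and $m$, let $S$ be the set of nodes reachable from $g$ in $G'$. For $g'\in S$, let $-t(g')$ be the infimum of the $m$-sums of the paths from $g'$ in $G'$, including the empty path. Then $0\le t(g')<\infty$. Every edge $g'\xrightarrow{a}g''$ within $S$ satisfies
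$$t(g'')\le t(g')+a-\tfrac1m .$$

Starting from $G$, remove such sets $S$ one after another by transfinite recursion. Since $G$ is countable, it is exhausted at a countable stage. Send a node $g'$ removed at stage $\alpha$ to $(\alpha,m,t(g'))$, using the $m$ and $t$ of that stage. An edge from $g'$ leads either to the same set $S$ or to a set removed earlier. The map therefore preserves edges. ∎
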